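\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
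\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}
\title[Frobenius closure and the local fundamental group]{Tight closure, Frobenius closure, and the local fundamental group of a surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polstra and Quy proved that tight closure and Frobenius closure agree on parameter ideals exactly in $F$-nilpotent rings. We determine when they agree on all ideals of a normal surface singularity with algebraically closed residue field of characteristic $p$. This happens if and only if the local fundamental group has order prime to $p$, if and only if every quasi-\'etale cover is $F$-nilpotent. As an application, the two closures agree on every ideal, homogeneous or not, of the cone over a supersingular elliptic curve. The criterion is necessary in every dimension and is not sufficient in dimension three.
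\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of prime characteristic $p>0$, and let $q=p^e$ range over the powers of $p$. An element $f$ lies in the Frobenius closure $I^F$ of an ideal $I$ if $f^q\in I^{[q]}$ for some $q$. It lies in the tight closure $I^*$ if there is an element $c$, in no minimal prime, with $cf^q\in I^{[q]}$ for all $q\gg0$ \cite{HH90}. Thus $I^F\subseteq I^*$. Frobenius closure is much the simpler operation. Membership is witnessed by one equation, and it commutes with localization, which tight closure does not \cite{BM10}. So one would like to know the rings in which the two coincide.

For parameter ideals this was settled by Polstra and Quy \cite[Theorem~A]{PQ19}: an excellent equidimensional local ring has $\fq^*=\fq^F$ for every parameter ideal $\fq$ if and only if it is $F$-nilpotent. Far less has been known for arbitrary ideals, even in the ring
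\[
K[[x,y,z]]/(x^3+y^3+z^3),\qquad p\equiv2\pmod 3.
\]
McDermott \cite{McD00} took up the question of whether $I^*=I^F$ in this ring, and proved it for several classes of $\ZZ/3$-graded ideals. Brenner \cite{Br05} proved it for homogeneous $\fm$-primary ideals in cones over supersingular elliptic curves. Both arguments need a grading on the ideal.

Our main theorem answers the question for all ideals of all normal surface singularities with algebraically closed residue field. The answer is topological. We say that a profinite group has \emph{order prime to $p$} if each of its finite continuous quotients does.

\begin{Theoremx}\label{thmA}
Let $(R,\fm,k)$ be an excellent normal local ring of dimension two and prime characteristic $p>0$, with $k$ algebraically closed. Let $\pi$ be the \'etale fundamental group of the punctured spectrum of $\widehat R$. The following are equivalent:
\begin{enumerate}
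\item $I^*=I^F$ for every ideal $I$ of $R$.
\item $N^*_M=N^F_M$ for all finitely generated $R$-modules $N\subseteq M$.
\item Every quasi-\'etale cover of $\widehat R$ is $F$-nilpotent.
\item The group $\pi$ has order prime to $p$.
\end{enumerate}
When these hold, for each $n$ there is a power $q$ of $p$ such that, for every ideal $I$ with $n$ generators, $f\in I^*$ if and only if $f^q\in I^{[q]}$.
\end{Theoremx}

In particular, such a ring is weakly $F$-regular if and only if its ideals are Frobenius closed and $\pi$ has order prime to $p$. That strongly $F$-regular singularities have finite local fundamental group of order prime to $p$ is a theorem of Carvajal-Rojas, Schwede and Tucker \cite{CST18}. In Theorem~\ref{thmA} the ring need not be $F$-pure and $\pi$ may be infinite.

The last assertion of Theorem~\ref{thmA} makes tight closure a finite test. Uniform Frobenius test exponents were known for parameter ideals in many rings, see \cite{KS06} and the survey \cite{MM26}. They were also known for homogeneous ideals with a bounded number of generators in normal standard graded surfaces over finite fields \cite{Br06b}. For cones the criterion can be made explicit.

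\begin{Theoremx}\label{thmB}
Let $L$ be an ample line bundle on a smooth projective curve $C$ over an algebraically closed field of characteristic $p>0$, and let $R=\prod_{n\ge0}H^0(C,L^n)$. Then $I^*=I^F$ for every ideal $I$ of $R$ if and only if $C$ is rational or a supersingular elliptic curve.

In particular, $I^*=I^F$ for every ideal of $K[[x,y,z]]/(x^3+y^3+z^3)$ whenever $K$ is a field of characteristic $p\equiv2\pmod3$.
\end{Theoremx}

The cone over any curve of $p$-rank zero is $F$-nilpotent. So, in contrast with the theorem that Gorenstein $F$-rational rings are weakly $F$-regular, a Gorenstein $F$-nilpotent ring can have ideals with $I^*\neq I^F$. We do not know a criterion in dimension three or more. The following result shows how much of Theorem~\ref{thmA} survives there.

\begin{Theoremx}\label{thmC}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
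\item Let $R$ be a complete normal local ring of characteristic $p$ with residue field $k$, of any dimension. If $I^*=I^F$ for every ideal $I$, then the fundamental group of the regular locus of $\Spec R$ has order prime to $p$.
\item If $p\equiv3\pmod4$, then $k[[x,y,z,w]]/(x^4-y^4-z^4+w^4)$ is an $F$-nilpotent isolated singularity with simply connected punctured spectrum, and it has an ideal with $I^*\ne I^F$.
\end{enumerate}
\end{Theoremx}

Here is the idea behind $(4)\Rightarrow(1)$ in Theorem~\ref{thmA}. Following Brenner \cite{Br05,Br06a}, we attach to an ideal $I$ and an element $f$ a syzygy bundle and a class in its first cohomology. Brenner's arguments in the graded case rest on slopes and Harder--Narasimhan filtrations on a projective curve. We use neither. Instead we show that, when $f\in I^*$, all Frobenius pullbacks of the bundle and its class can be presented by ideals of bounded colength. Frobenius then acts as a piecewise algebraic map, with zero differential, on a parameter space of finite type. If $f\notin I^F$, a theorem of Hrushovski produces a periodic point of this map, usually far from the orbit we started with. The periodic point yields a cover of the punctured spectrum of degree divisible by $p$.

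Two of the ingredients come from elsewhere. Using the Noether different to bound families of Cohen--Macaulay modules is standard in representation theory \cite[Chapter~6]{Yo90}. Using Hrushovski's theorem to find periodic points goes back to Fakhruddin \cite{Fa03}, and it was applied to Frobenius pullback of bundles on projective varieties by Ducrohet and Mehta \cite{DM10} and by Esnault and Mehta \cite{EM10}. Since only a nearby point has to be periodic, no hypothesis on the size of $k$ is needed. By contrast, Brenner's comparison of tight closure with plus closure in graded surfaces \cite{Br06a} holds over $\overline{\FF}_p$ and fails over larger fields \cite{BM10}.

Section~\ref{sec:prelim} collects background and translates closure operations into statements about vector bundles. Theorem~\ref{thmC} is proved in Section~\ref{sec:wild}. The parameter space is built in Section~\ref{sec:bounded} and its dynamics are studied in Section~\ref{sec:periodic}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:main}.

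\section{Preliminaries}\label{sec:prelim}

\subsection{Tight closure and Frobenius closure}
Let $N$ be a submodule of $R^n$. For $v\in R^n$ let $v^q$ be the vector of $q$th powers of its entries, and let $N^{[q]}$ be generated by the $v^q$ with $v\in N$. The closures $N^*$ and $N^F$ are defined as for ideals. For a submodule of an arbitrary finitely generated module they are computed by passing to the preimage in a free module.

Suppose $(R,\fm)$ is a complete local domain whose punctured spectrum is regular. By \cite[Theorem~6.1]{HH94} each nonzero element of $\fm$ has a power that is a test element. Hence there is an integer $a\geq1$, depending only on $R$, such that
\begin{equation}\label{eq:test}
v\in N^*\ \Longrightarrow\ \fm^av^q\subseteq N^{[q]}\quad\text{for all }q\geq1.
\end{equation}

\subsection{\texorpdfstring{$F$}{F}-nilpotent rings and the fundamental group}
A local ring of dimension $d$ is \emph{$F$-nilpotent} if Frobenius acts nilpotently on $H^i_\fm(R)$ for $i<d$ and on the submodule $0^*_{H^d_\fm(R)}$. If $R$ is a complete Cohen--Macaulay domain with regular punctured spectrum, then $0^*_{H^d_\fm(R)}$ is the union of the modules $\fq^*/\fq$, with $\fq$ generated by powers of a fixed system of parameters. It is killed by $\fm^a$, and so has finite length.

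A \emph{quasi-\'etale cover} of a normal domain is a finite extension of normal domains that is \'etale in codimension one. For a complete normal local ring of dimension two, these correspond to the connected finite \'etale covers of the punctured spectrum. The first assertion below is well known; compare \cite{BB05,ST17}.

\begin{lemma}\label{lem:nilp}
Let $(R,\fm,k)$ be a complete normal local ring of dimension two with $k$ algebraically closed. Let $U$ be its punctured spectrum and $\pi=\pi_1(U)$. Then $R$ is $F$-nilpotent if and only if $\pi$ has no quotient $\ZZ/p$. Every quasi-\'etale cover of $R$ is $F$-nilpotent if and only if $\pi$ has order prime to $p$.
\end{lemma}

\begin{proof}
The ring $R$ is Cohen--Macaulay. Frobenius acts $p$-linearly on the finite-dimensional $k$-space $0^*_{H^2_\fm(R)}$, so it is nilpotent there exactly when it fixes no nonzero vector. Any class in $H^2_\fm(R)=H^1(U,\cO_U)$ that is fixed by Frobenius lies in $0^*_{H^2_\fm(R)}$, because it has nonzero annihilator. By Hensel's lemma $1-F$ is surjective on $R$. The Artin--Schreier sequence therefore identifies the fixed classes with $H^1(U,\ZZ/p)=\Hom(\pi,\ZZ/p)$. This proves the first assertion.

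Quasi-\'etale covers correspond to open subgroups of $\pi$. If $\pi$ has order prime to $p$, no open subgroup has a quotient $\ZZ/p$. If a finite quotient of $\pi$ has order divisible by $p$, it contains a subgroup of order $p$, whose preimage is an open subgroup with quotient $\ZZ/p$.
\end{proof}

\subsection{Marked bundles}
Let $R$ be a Noetherian normal domain of characteristic $p$. Call an open set $U\subseteq\Spec R$ \emph{big} if its complement has codimension at least two. Then $\Gamma(U,\cO_U)=R$, and the sections of a vector bundle on $U$ form a finitely generated reflexive $R$-module. We write $F$ for the absolute Frobenius of $U$. For a vector bundle $\cN$ there are natural maps $F^e\colon H^i(U,\cN)\to H^i(U,F^{e*}\cN)$.

\begin{definition}
A \emph{marked bundle} on $U$ is a pair $(\cN,\eta)$, where $\cN$ is a vector bundle of positive rank and $\eta\in H^1(U,\cN)$. An isomorphism of marked bundles is an isomorphism of bundles that respects the classes. We put $F^{e*}(\cN,\eta)=(F^{e*}\cN,F^e\eta)$.
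\end{definition}

Let $g=(g_0,\dots,g_r)$, $r\geq1$, be elements of $R$ with no common zero on $U$, and let $I=(g)$ be the ideal they generate. The exact sequence
\begin{equation}\label{eq:syz}
0\to\cN(g)\to\cO_U^{r+1}\xrightarrow{\ g\ }\cO_U\to0
\end{equation}
defines a bundle $\cN(g)$ of rank $r$ with trivial determinant. Its connecting map $\delta\colon R\to H^1(U,\cN(g))$ has kernel $I$. For $f\in R$ we write $[g;f]$ for the marked bundle $(\cN(g),\delta f)$. The pullback of \eqref{eq:syz} by $F^e$ is the same sequence for $g^q=(g_0^q,\dots,g_r^q)$. Hence $F^{e*}[g;f]=[g^q;f^q]$, and for $c\in R$ we have
\begin{equation}\label{eq:dict}
cf^q\in I^{[q]}\iff c\,F^e(\delta f)=0.
\end{equation}

\begin{lemma}\label{lem:present}
Let $(\cN,\eta)$ be a marked bundle on $U$ of rank $r$, and fix an isomorphism $\det\cN^\vee\cong\cO_U$. Let $w_0,\dots,w_r\colon\cN\to\cO_U$ be maps that generate $\cN^\vee$ and send $\eta$ to $0$. Put $g_i=(-1)^iw_0\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_r\in R$. Then $(\cN,\eta)\cong[g;f]$ for some $f\in R$.
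\end{lemma}

\begin{proof}
The map $(w_0,\dots,w_r)$ embeds $\cN$ as a subbundle of $\cO_U^{r+1}$, and by Cramer's rule its image is $\cN(g)$. The class $\eta$ maps to zero in $H^1(U,\cO_U^{r+1})$, so it is in the image of $\delta$.
\end{proof}

\section{Wild covers and tight closure}\label{sec:wild}

In this section the dimension is arbitrary. We first show that a marked bundle whose class survives Frobenius, with a fixed annihilator, comes from an ideal.

\begin{lemma}\label{lem:toideal}
Let $(\cN,\eta)$ be a marked bundle on a big open set $U\subseteq\Spec R$. Suppose that $F^e\eta\ne0$ for all $e\geq0$, and that some nonzero $c\in R$ kills every $F^e\eta$. Then there is an ideal $I$ of height at least two with $I^*\neq I^F$.
\end{lemma}

\begin{proof}
After adding the summand $(\det\cN)^{-1}$, we may assume that $\det\cN$ is trivial. Let $r$ be the rank of $\cN$ and $\fa$ the annihilator of $\eta$. For $\fp\in U$ we have $H^1(U,\cN)_\fp=0$, so $\fa\not\subseteq\fp$. Hence the module $W=\fa\,\Gamma(U,\cN^\vee)$ generates $\cN^\vee$. Each element of $W$ sends $\eta$ to zero.

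By Bourbaki's theorem \cite[VII, \S4, Theorem~6]{Bou}, $W$ has a free submodule of rank $r-1$ whose quotient is torsion-free of rank one. A nonzero element of the quotient generates it at all but finitely many primes of height one, and a second element can be chosen to generate it at those. We obtain $w_0,\dots,w_r\in W$ that generate $\cN^\vee$ on a big open set $U'\subseteq U$. By Lemma~\ref{lem:present}, $(\cN,\eta)|_{U'}\cong[g;f]$ for some $g$ and $f$.

Since $R$ is normal, restriction from $U$ to $U'$ is injective on $H^1$ of every vector bundle. So \eqref{eq:dict}, applied on $U'$, gives $f\in(g)^*\setminus(g)^F$.
\end{proof}

The next proposition contains part (1) of Theorem~\ref{thmC}. The obstruction it uses is the failure of the trace to be surjective, as in \cite{CST18}.

\begin{proposition}\label{prop:wild}
Let $(R,\fm,k)$ be a complete normal local ring with $k$ algebraically closed, and let $U$ be its regular locus. If $\pi_1(U)$ has a finite quotient of order divisible by $p$, then $R$ has an ideal $I$ of height at least two with $I^*\ne I^F$.
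\end{proposition}

\begin{proof}
Let $\rho\colon V\to U$ be a connected \'etale Galois cover whose group $G$ has order divisible by $p$. The ring $S=\Gamma(V,\cO_V)$ is finite over $R$, and local with residue field $k$. The group $G$ acts trivially on the residue field, so $\Tr(s)\equiv|G|s\equiv0$ modulo the maximal ideal of $S$. Thus $\Tr(S)$ is a nonzero proper ideal of $R$. Consider the exact sequence
\[
0\to\cN\to\rho_*\cO_V\xrightarrow{\ \Tr\ }\cO_U\to0,
\]
and let $\eta\in H^1(U,\cN)$ be the image of $1$ under the connecting map. The annihilator of $\eta$ is $\Tr(S)$.

Since $\rho$ is \'etale, the natural map $F^*\rho_*\cO_V\to\rho_*\cO_V$ is an isomorphism. It is compatible with traces, because $\Tr(s^p)=\Tr(s)^p$. Hence $F^*(\cN,\eta)\cong(\cN,\eta)$. Every $F^e\eta$ therefore has annihilator $\Tr(S)$, and Lemma~\ref{lem:toideal} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
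Let $R$ be the ring in the statement and $U$ its punctured spectrum. Let $X\subset\mathbb P^3$ be the smooth quartic surface $x^4-y^4=z^4-w^4$. If $\cL$ is a line bundle on $X$ with pullback $\cL_U$, then $H^2(U,\cL_U)=\bigoplus_jH^2(X,\cL(j))$, compatibly with Frobenius. Since $R$ is a hypersurface of dimension three, $H^1(U,\cO_U)=0$, and $U$ is simply connected \cite[X, Th\'eor\`eme~3.4]{SGA2}.

The module $0^*_{H^3_\fm(R)}$ has finite length and is stable under Frobenius, which multiplies degrees by $p$. So a high power of Frobenius maps it into the degree zero part $H^2(X,\cO_X)$. On that line Frobenius acts through the coefficient of $(xyzw)^{p-1}$ in $(x^4-y^4-z^4+w^4)^{p-1}$. The coefficient is zero, as $4\nmid p-1$. Thus $R$ is $F$-nilpotent.

For $t\neq0$ with $t^4\ne1$, the equations
\[
x^2-y^2=t(z^2-w^2),\qquad t(x^2+y^2)=z^2+w^2
\]
define a smooth curve $D\subset X$ of genus one. The singular members of this pencil of quadrics occur at the parameters $\pm t,\pm t^{-1}$, and $D$ is isomorphic to the double cover of $\mathbb P^1$ branched at these four points. Their cross-ratio $\big((t^2-1)/(t^2+1)\big)^2$ is not constant, so we can choose $t$ with $D$ ordinary.

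Take $0\neq\xi\in H^1(D,\cO_D)$, and let $\theta\in H^2(X,\cO_X(-D))$ be its image under the connecting map. Then $F^e\theta$ is the image of $F^e\xi\in H^1(X,\cO_{qD})$ under a connecting map, which is injective because $H^1(X,\cO_X)=0$. The class $F^e\xi$ is nonzero already on $D$. Hence $F^e\theta\neq0$ for all $e$.

Let $H$ be a hyperplane section. By adjunction $D^2=0$, so $D$ is nef. For $j>0$ we have $(qD-jH)\cdot D<0$, and therefore
\[
H^2(X,\cO_X(jH-qD))\cong H^0(X,\cO_X(qD-jH))^\vee=0.
\]
Put $\cL=\cO_X(-D)$. We have shown that the classes $F^e\theta\in H^2(U,\cL_U^q)$ are nonzero and killed by $\fm$.

Choose $n\geq2$ elements of $\fm\,\Gamma(U,\cL_U^{-1})$ that generate $\cL_U^{-1}$. They give an exact sequence of bundles $0\to\cL_U\to\cO_U^n\to\cN\to0$ in which $\theta$ maps to zero in $H^2(U,\cO_U^n)$. So $\theta$ is the image of a class $\eta\in H^1(U,\cN)$. The connecting map $H^1(U,F^{e*}\cN)\to H^2(U,\cL_U^q)$ is injective and sends $F^e\eta$ to $F^e\theta$. Thus each $F^e\eta$ is nonzero and killed by $\fm$. Now apply Lemma~\ref{lem:toideal}.
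\end{proof}

\section{Bounded presentations of marked bundles}\label{sec:bounded}

In this section and the next, $(R,\fm,k)$ is a complete normal local ring of dimension two and characteristic $p$, with $k$ algebraically closed, and $U$ is its punctured spectrum. We fix a coefficient field $k\subset R$ and integers $r,a\geq1$.

We will need generic points of parameter spaces. For a finitely generated field extension $K/k$, let $R_K$ be the localization of $R\otimes_kK$ at $\fm\otimes_kK$, and let $U_K$ be its punctured spectrum. The ring $R_K$ is a localization of a smooth $R$-algebra. It is a normal local ring of dimension two, with maximal ideal $\fm R_K$ and residue field $K$. Reflexive $R_K$-modules are maximal Cohen--Macaulay; this is where the dimension enters.

\begin{lemma}\label{lem:different}
There is an integer $b$ with the following property. For every $K$, every maximal Cohen--Macaulay $R_K$-module $M$ and every $c\in\fm^b$, multiplication by $c$ on $M$ factors through a finitely generated free module.
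\end{lemma}

\begin{proof}
The elements $c\in R$ that have this property for all $K$ and $M$ form an ideal. It suffices to show that this ideal lies in no prime $\fp$ of height one.

Since $k$ is perfect, $\Omega_R$ is generated by the differentials of generators of $\fm$. The residue field $\kappa$ of $\fp$ is isomorphic to $k((t))$ and $R_\fp$ is a discrete valuation ring, so $\dim_\kappa\Omega_R\otimes\kappa\le2$. Two general $k$-linear combinations $x,y$ of generators of $\fm$ therefore form a system of parameters such that $dx,dy$ span $\Omega_R\otimes\kappa$. Put $A=k[[x,y]]\subseteq R$. Then $(\Omega_{R/A})_\fp=0$.

Let $J$ be the kernel of the multiplication map $R\otimes_AR\to R$. As $J/J^2=\Omega_{R/A}$, Nakayama's lemma gives an element $\sum u_i\otimes v_i$ that kills $J$ and has $c=\sum u_iv_i\notin\fp$. We have $R_K=R\otimes_AA_K$, where $A_K$ is a regular local ring, and $M$ is free over $A_K$. So $R_K\otimes_{A_K}M$ is a free $R_K$-module. The map
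\[
M\to R_K\otimes_{A_K}M,\qquad m\mapsto\sum u_i\otimes v_im,
\]
is $R_K$-linear, and its composite with the multiplication map to $M$ is $c$.
\end{proof}

\begin{proposition}\label{prop:bounded}
There is an integer $\nu=\nu(R,r,a)\geq 1$ with the following property. Let $(\cN,\eta)$ be a marked bundle on some $U_K$, of rank $r$ and with trivial determinant, such that $\fm^a\eta=0$. Then $(\cN,\eta)\cong[g;f]$ for elements $g_0,\dots,g_r,f\in R_K$ with $\fm^\nu R_K\subseteq(g)$.
\end{proposition}

\begin{proof}
Fix a system of parameters $x,y\in\fm^{\max(a,b)}$ of $R$. Put $\fq=(x^{2r},y^{2r})$ and $\nu=\ell(R/\fq)$.

The module $M=\Gamma(U_K,\cN^\vee)$ is maximal Cohen--Macaulay. A trivialization of $\det\cN^\vee$ gives a map $\Delta\colon\bigwedge^rM\to R_K$. We claim that $x^r$ and $y^r$ lie in its image. By Lemma~\ref{lem:different}, multiplication by $x$ factors as $M\xrightarrow{\alpha}P\xrightarrow{\beta}M$ with $P$ free. On $U_K$ the map $\bigwedge^r\alpha$ sends the chosen generator of $\det\cN^\vee$ to a section of the sheaf attached to $\bigwedge^rP$, that is, to an element $\omega\in\bigwedge^rP$. Then $\Delta(\bigwedge^r\beta(\omega))=x^r$. The same argument applies to $y$.

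Put $W=\fm^aM$ and $J=\Delta(\bigwedge^rW)$. Every element of $W$ sends $\eta$ to zero, and
\[
J\supseteq\fm^{ar}(x^r,y^r)R_K\supseteq\fq R_K.
\]
Let $\mathcal R$ be the image of $\Sym(W)$ in $\Sym(W\otimes\Frac R_K)$. It is a graded domain of dimension at most $r+2$, so $\dim\mathcal R/\fm\mathcal R\le r+1$. Since $K$ is infinite, there are $w_0,\dots,w_r\in W$ such that $\mathcal R$ is finite over $R_K[w_0,\dots,w_r]$. Let $W_0\subseteq W$ be the submodule they generate. It has rank $r$. Put $I=\Delta(\bigwedge^rW_0)$.

Let $V$ be a discrete valuation ring between $R_K$ and its fraction field. The elements of $W$ are integral over $\Sym_V(W_0V)$, which is a polynomial ring over $V$ and hence normal. So $WV=W_0V$, and $JV=IV$. It follows that $\fq R_K$ lies in the integral closure of $I$. Thus $I$ is the unit ideal or is primary to the maximal ideal. In the second case, $I$ has a reduction generated by a regular sequence, and so
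\[
\ell(R_K/I)\le e(I)\le e(\fq R_K)=\nu.
\]
In both cases $\fm^\nu R_K\subseteq I$. In particular $w_0,\dots,w_r$ generate $\cN^\vee$. Lemma~\ref{lem:present} now gives $(\cN,\eta)\cong[g;f]$ with $(g)=I$.
\end{proof}

Choose a $k$-subspace $T\subset R$ complementary to $\fm^{\nu+1}$, and let $\bA$ be the affine space over $k$ attached to $T^{r+2}$. A point $z\in\bA$ with residue field $K$ gives a tuple $(g_0,\dots,g_r,f)$ in $T\otimes_kK\subset R_K$. Define subsets $Z'\subseteq Z\subseteq\bA$ by the following conditions in $R_K$:
\begin{align*}
Z&=\{z:\ \fm^\nu\subseteq(g),\quad\fm^af\subseteq(g),\quad f\notin(g)\},\\
Z'&=\{z\in Z:\ \fm^af^p\subseteq(g^p),\quad f^p\notin(g^p)\}.
\end{align*}
These sets are constructible. Indeed, by Nakayama's lemma the first condition can be tested modulo $\fm^{\nu+1}$. Given that one, the others can be tested modulo $(\fm^\nu)^{[p]}$. So all are rank conditions on matrices whose entries are polynomial functions on $\bA$. For $z\in Z$ we write $[z]=[g;f]$.

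\begin{corollary}\label{cor:param}
Let $(\cN,\eta)$ be as in Proposition~\ref{prop:bounded}, with $\eta\neq0$. Then $(\cN,\eta)\cong[g;f]$ for a $K$-point $(g,f)$ of $\bA$ that lies over a point of $Z$.
\end{corollary}

\begin{proof}
Take $g$ and $f$ from Proposition~\ref{prop:bounded}, and replace each of them by the element of $T\otimes_kK$ congruent to it modulo $\fm^{\nu+1}$. Since $\fm^{\nu+1}R_K\subseteq\fm(g)$, this multiplies $g$ by an invertible matrix and changes $f$ by an element of $(g)$. Neither change affects the isomorphism class of $[g;f]$.
\end{proof}

\section{Periodic points of the Frobenius action}\label{sec:periodic}

We now lift Frobenius pullback to the parameter space.

\begin{proposition}\label{prop:Phi}
There are a partition of $Z'$ into finitely many locally closed subvarieties $W_i$, and morphisms $\Phi_i\colon W_i\to\bA$ with image in $Z$, such that:
\begin{enumerate}
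\item each coordinate of $\Phi_i$ is the $p$th power of a regular function on $W_i$;
\item $[\Phi_i(z)]\cong F^*[z]$ for every closed point $z\in W_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Noetherian induction it suffices to construct such a morphism on a nonempty open subset of a given affine subvariety $W=\Spec B\subseteq Z'$. Let $K=\Frac B$, and let $(g,f)$ be the tautological tuple in $T\otimes_kB$.

The field $K^p$ is finitely generated over $k$, and the entries of $(g^p,f^p)$ lie in $R\otimes_kK^p$. The map $R_{K^p}\to R_K$ is faithfully flat. So the conditions that define $Z'$ show that $[g^p;f^p]$ is a marked bundle on $U_{K^p}$ whose class is nonzero and killed by $\fm^a$. By Corollary~\ref{cor:param}, it is isomorphic to $[g';f']$ for a $K^p$-point $(g',f')$ of $\bA$ lying over $Z$. After shrinking $W$, the coordinates of this point are $p$th powers of elements of $B$. They define a morphism $\Phi\colon W\to\bA$, and after shrinking again its image lies in $Z$.

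It remains to specialize the isomorphism $[g^p;f^p]\cong[g';f']$, which we pull back to $U_K$. The scheme $U_K$ is the limit, with affine transition maps, of the open sets
\[
\mathcal U_h=(U\times_kW)\cap D(h),\qquad h\in(R\otimes_kB)\setminus(\fm\otimes_kB).
\]
By the standard limit theorems, there is an $h$ such that $g$ and $g'$ each have no common zero on $\mathcal U_h$, the isomorphism of bundles is defined on $\mathcal U_h$, and it matches the two classes there. Invert the image of $h$ in $B$. For every closed point $z\in W$, the element $h(z)\in R$ is then a unit, so $U\times\{z\}\subseteq\mathcal U_h$. Restricting to $U\times\{z\}$ gives (2).
\end{proof}

Let $\Phi\colon Z'\to Z$ be the map on scheme points that equals $\Phi_i$ on $W_i$. To find its periodic points we use the following theorem of Hrushovski \cite{Hr04}. A geometric proof was given by Varshavsky \cite[Theorem~0.1]{Va18}.

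\begin{theorem}\label{thm:Hr}
Let $X$ be an irreducible variety over $\overline{\FF}_p$ that is defined over a finite field $\FF$, and let $\varphi$ be its $\FF$-Frobenius. Let $c_1,c_2\colon C\to X$ be dominant morphisms from an irreducible variety. Then for all $n\gg0$ there is a closed point $x\in C$ with $c_2(x)=\varphi^n(c_1(x))$.
\end{theorem}

\begin{lemma}\label{lem:periodic}
Let $X$ be a smooth irreducible variety over $k$, and let $X^\circ\subseteq X$ be a nonempty open subset. Let $\Psi\colon X^\circ\to X$ be a dominant morphism whose differential is zero. Then $\Psi$ has a periodic closed point whose whole orbit lies in $X^\circ$.
\end{lemma}

\begin{proof}
Spread the data out to $\Psi\colon\cX^\circ\to\cX$ over a finitely generated $\FF_p$-subalgebra $\Lambda\subset k$. We may assume that $\cX$ is smooth over $\Lambda$ with geometrically irreducible fibers, that $\Psi$ is dominant on each fiber, and that its relative differential is zero.

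Fix a closed point $s\in\Spec\Lambda$, and let $\varphi$ be the Frobenius of the fiber $\cX_s$ over the residue field of $s$. Theorem~\ref{thm:Hr}, applied to the inclusion of $\cX_s^\circ$ and to $\Psi$, gives a geometric point $x$ of $\cX^\circ_s$ with $\Psi(x)=\varphi^n(x)$ for some $n$. The map $\varphi$ preserves $\cX_s^\circ$ and commutes with $\Psi$. So $\Psi^j(x)=\varphi^{jn}(x)\in\cX_s^\circ$ for all $j$. Since $x$ is defined over a finite field, $\Psi^m(x)=x$ for some $m\geq1$.

Let $\cX_m\subseteq\cX^\circ$ be the open set on which $\Psi^m$ is defined. Since $d\Psi^m=0$, the graph of $\Psi^m$ meets the diagonal transversally. So the fixed scheme of $\Psi^m$ in $\cX_m$ is \'etale over $\Lambda$. It is nonempty, so it meets the generic fiber. As $k$ is algebraically closed, it has a $k$-point over the inclusion $\Lambda\subset k$.
\end{proof}

For $e\geq1$ let $Z_e$ be the set of $z\in Z'$ such that $z,\Phi(z),\dots,\Phi^{e-1}(z)$ are all defined and lie in $Z'$.

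\begin{proposition}\label{prop:dichotomy}
If $Z_e\neq\emptyset$ for every $e$, then $\Phi$ has a periodic closed point.
\end{proposition}

\begin{proof}
Give $\bA$ the constructible topology, in which it is compact and Hausdorff. The map $\Phi$ is continuous, and each $Z_e$ is closed. So $Y=\bigcap_eZ_e$ is nonempty and compact, with $\Phi(Y)\subseteq Y$. By compactness, $Y_\infty=\bigcap_j\Phi^j(Y)$ is nonempty and closed, and $\Phi(Y_\infty)=Y_\infty$.

Since $Y_\infty$ is closed in the constructible topology, it contains the generic points of its Zariski closure. Therefore the set $E$ of points of $Y_\infty$ whose closure has the largest dimension is finite and nonempty. The map $\Phi$ does not raise this dimension, and it is surjective on $Y_\infty$. So $E\subseteq\Phi(E)$, which means that $\Phi$ permutes $E$. Choose $\zeta\in E$ and $m\geq1$ with $\Phi^m(\zeta)=\zeta$.

Let $X$ be the smooth locus of the closure of $\zeta$. There is a nonempty open set $X^\circ\subseteq X$ such that, for each $j<m$, the set $\Phi^j(X^\circ)$ lies in a single $W_i$. After shrinking $X^\circ$, the map $\Phi^m$ is given on it by a morphism $\Psi\colon X^\circ\to X$. This morphism is dominant, as it fixes $\zeta$. Its coordinates are $p$th powers by Proposition~\ref{prop:Phi}(1), so its differential is zero. Lemma~\ref{lem:periodic} finishes the proof.
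\end{proof}

\begin{lemma}\label{lem:katz}
Let $(\cN,\eta)$ be a marked bundle on $U$ with $\eta\ne0$. If $F^{e*}(\cN,\eta)\cong(\cN,\eta)$ for some $e\geq1$, then $\pi_1(U)$ has a finite quotient of order divisible by $p$.
\end{lemma}

\begin{proof}
The isomorphism gives a $q$-linear map $\tau\colon\cN\to\cN$ with bijective linearization and $\tau(\eta)=\eta$. On the \'etale site of $U$ there is an exact sequence
\[
0\to\mathbb L\to\cN\xrightarrow{\ 1-\tau\ }\cN\to0,
\]
in which $\mathbb L$ is a locally constant sheaf of finite $\FF_q$-vector spaces; see \cite[Proposition~4.1.1]{Ka73} or \cite{LS77}. Indeed, locally $1-\tau$ is $v\mapsto v-Av^q$ with $A$ invertible, which is a finite \'etale cover. The class $\eta$ is killed by $1-\tau$, so it is the image of a nonzero class in $H^1(U,\mathbb L)$. This group is the first cohomology of $\pi_1(U)$ with coefficients in a finite abelian $p$-group. It would vanish if $\pi_1(U)$ had order prime to $p$.
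\end{proof}

\begin{theorem}\label{thm:bundles}
Suppose that $\pi_1(U)$ has order prime to $p$. For all $r,a\geq1$ there is an integer $e_0$ with the following property. If $(\cN,\eta)$ is a marked bundle on $U$ of rank $r$ with trivial determinant, and $\fm^aF^e\eta=0$ for all $e\geq0$, then $F^{e_0}\eta=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Phi}(2), a periodic closed point of $\Phi$ would give a marked bundle as in Lemma~\ref{lem:katz}. So there is no such point, and by Proposition~\ref{prop:dichotomy} there is an $e_0$ with $Z_{e_0}=\emptyset$.

Suppose that $F^{e_0}\eta\neq0$. Then $F^e\eta\neq0$ for all $e\le e_0$. By Corollary~\ref{cor:param} there is a closed point $z_0\in Z$ with $[z_0]\cong(\cN,\eta)$. Suppose that $j<e_0$ and that $z_j\in Z$ is a closed point with $[z_j]\cong F^{j*}(\cN,\eta)$. The class $F^{j+1}\eta$ is nonzero and killed by $\fm^a$, so $z_j\in Z'$ by \eqref{eq:dict}. The point $z_{j+1}=\Phi(z_j)$ then satisfies $[z_{j+1}]\cong F^{(j+1)*}(\cN,\eta)$. By induction $z_0\in Z_{e_0}$, a contradiction.
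\end{proof}

\section{Rings in which tight closure is Frobenius closure}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $R$ is excellent, $\widehat R$ is normal. Let $U$ be its punctured spectrum, and fix $a$ as in \eqref{eq:test} for $\widehat R$. Lemma~\ref{lem:nilp} gives $(3)\Leftrightarrow(4)$, and $(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(4)$. Suppose (4) fails. Proposition~\ref{prop:wild} gives an $\fm\widehat R$-primary ideal $J$ and an element $f\in J^*\setminus J^F$. Write $J=I\widehat R$ with $I\subseteq R$. After changing $f$ by an element of $J$, we may assume that $f\in R$. By \eqref{eq:test}, $\fm^af^q\subseteq I^{[q]}\widehat R\cap R=I^{[q]}$ for all $q$. Hence $f\in I^*\setminus I^F$.

$(4)\Rightarrow(2)$. Tight closure persists under $R\to\widehat R$, and this map is faithfully flat. So we may assume that $R$ is complete. We may also assume that $M=R^n$ with $n\geq1$. Let $N$ be generated by $s$ vectors and let $v\in N^*$.

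Fix a system of parameters $x,y$, and put $N_t=N+(x^t,y^t)R^n$ for $t\geq1$. Its $s+2n$ generators give an exact sequence
\[
0\to\cN\to\cO_U^{s+2n}\to\cO_U^n\to0,
\]
where $\cN$ has rank $s+n$ and trivial determinant. Let $\eta\in H^1(U,\cN)$ be the image of $v$ under the connecting map. As in \eqref{eq:dict}, we have $cF^e\eta=0$ if and only if $cv^q\in N_t^{[q]}$. By \eqref{eq:test}, $\fm^aF^e\eta=0$ for all $e$. Let $e_0$ be the integer that Theorem~\ref{thm:bundles} gives for rank $s+n$, and put $q=p^{e_0}$. It does not depend on $t$, so
\[
v^q\in\bigcap_{t\geq1}\big(N^{[q]}+(x^{tq},y^{tq})R^n\big)=N^{[q]}.
\]
Thus $v\in N^F$. The exponent depends only on $R$ and $s+n$, which also proves the last assertion of the theorem.
\end{proof}

Normality is not a serious restriction.

\begin{corollary}
Let $R$ be a complete local domain of dimension two and characteristic $p$, with algebraically closed residue field and normalization $S$. Then $I^*=I^F$ for every ideal of $R$ if and only if $S^q\subseteq R$ for some $q$ and the fundamental group of the punctured spectrum of $S$ has order prime to $p$.
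\end{corollary}

\begin{proof}
Tight closure contracts from finite extension domains, so $I^*=(IS)^*\cap R$. Suppose the two closures agree in $R$, and let $f/g\in S$ with $f,g\in R$. Then $f\in(g)^*=(g)^F$, so a $p$-power of $f/g$ lies in $R$. As $S$ is finite over $R$, we get $S^q\subseteq R$ for some $q$.

Now assume that $S^q\subseteq R$. Then $I^F=(IS)^F\cap R$, so equality of the closures passes from $S$ to $R$. It also passes from $R$ to $S$. Indeed, for an ideal $J$ of $S$ the ideal $J^{[q]}$ is extended from $R$, and $f\in J^*$ implies $f^q\in(J^{[q]})^*\cap R$. Apply Theorem~\ref{thmA} to $S$.
\end{proof}

To apply Theorem~\ref{thmA} to cones we must rule out wild ramification along the exceptional curve. Let $C$, $L$ and $R=\prod_{n\geq0}R_n$ be as in Theorem~\ref{thmB}, and let $U$ be the punctured spectrum. Let $v$ be the valuation on $R$ that gives the least degree of a nonzero component.

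\begin{lemma}\label{lem:tame}
Let $V\to U$ be a connected \'etale Galois cover with group $G$, and put $S=\Gamma(V,\cO_V)$. Then $v$ is tamely ramified in $\Frac S$.
\end{lemma}

\begin{proof}
Define a ring map $\sigma\colon R\to R[[u]]$ by $\sigma(\sum r_n)=\sum(1+u)^nr_n$. For each $j$ it induces an automorphism of $U\times_k\Spec k[u]/(u^j)$ that is the identity modulo $u$. Since $V\to U$ is \'etale, this lifts uniquely to an automorphism of $V\times_k\Spec k[u]/(u^j)$ that is the identity modulo $u$. Taking sections and passing to the limit, we extend $\sigma$ to a ring map $S\to S[[u]]$ with $\sigma(s)\equiv s$ modulo $u$. By uniqueness, $\sigma$ commutes with $G$.

Let $w$ be an extension of $v$ to $\Frac S$, with values in $\mathbb Q$. Extend it to $S[[u]]$ by taking the least value of a coefficient. Then $w\circ\sigma$ is a valuation on $S$ that extends $v$, so it equals $w\circ h$ for some $h\in G$. Looking at constant terms gives $w(hs)\le w(s)$ for all $s\in S$. As $h$ has finite order, equality holds. Thus $w\circ\sigma=w$, and $\sigma$ induces a ring map $\bar\sigma\colon\gr_wS\to(\gr_wS)[[u]]$.

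Let $s\in S$ be nonzero with $w(s)=\alpha$, and let $\bar s$ be its initial form. We claim that
\begin{equation}\label{eq:weight}
\bar\sigma(\bar s)=(1+u)^\alpha\,\bar s.
\end{equation}
Put $\Omega=\Frac\gr_wS$. We work in $\Omega[[u^{1/p^m}]]$, with $m$ so large that $(1+u)^\alpha$ is defined there. The terms of least value in an algebraic equation for $s$ over $R$ give a nontrivial relation $\sum\bar r_i\bar s^{\,i}=0$. Here each nonzero $\bar r_i$ is a homogeneous element of $R$ of degree $\beta-i\alpha$, for a fixed $\beta$. Applying $\bar\sigma$ shows that $(1+u)^{-\alpha}\bar\sigma(\bar s)$ is a root of the polynomial $\sum\bar r_iX^i\in\Omega[X]$. A power series that is algebraic over $\Omega$ is constant. Setting $u=0$ proves \eqref{eq:weight}.

Suppose that $h\neq1$ lies in the wild inertia group of $w$. This means that $w(hs-s)>w(s)$ for all nonzero $s\in S$. The values of $w$ are discrete, so the minimum $\varepsilon>0$ of $w(hs-s)-w(s)$ is attained at some $s$. Put $\alpha=w(s)$ and $t=hs-s$. By \eqref{eq:weight}, the coefficients of $\sigma(s)-(1+u)^\alpha s$ have value greater than $\alpha$. Apply $h-1$, which commutes with $\sigma$ and raises values by at least $\varepsilon$. We find that $\bar\sigma(\bar t)=(1+u)^\alpha\bar t$. But $w(t)=\alpha+\varepsilon$, so \eqref{eq:weight} also gives $\bar\sigma(\bar t)=(1+u)^{\alpha+\varepsilon}\bar t$. Hence $(1+u)^\varepsilon=1$, which is impossible. The wild inertia group is therefore trivial.
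\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $Y\to\Spec R$ be the resolution obtained from the total space of $L^{-1}$. Its closed fiber is the zero section $C$, which defines the valuation $v$, and $Y\setminus C=U$. A connected \'etale cover of $C$ pulls back along the projection $Y\to C$ to a connected \'etale cover of $Y$, and hence of $U$. So $\pi_1(C)$ is a quotient of $\pi_1(U)$.

Conversely, let $V\to U$, $G$ and $S$ be as in Lemma~\ref{lem:tame}, and let $Y'$ be the normalization of $Y$ in $\Frac S$. The cover $Y'\to Y$ is \'etale away from the regular divisor $C$ and is tame along it. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the reduced preimage $C'$ of $C$ is \'etale over $C$. It is connected, being the reduced closed fiber of the proper birational map $Y'\to\Spec S$. So $G$ is an extension of the Galois group of $C'\to C$ by a cyclic group of order prime to $p$. It follows that $\pi_1(U)$ has order prime to $p$ if and only if $\pi_1(C)$ does.

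The group $\pi_1(\mathbb P^1)$ is trivial. The fundamental group of an elliptic curve is the product of its Tate modules, so it has order prime to $p$ exactly when the curve is supersingular. By a theorem of Raynaud \cite[\S4.3]{Ra82}, a curve of genus at least two has a connected \'etale cover of positive $p$-rank, so the order of its fundamental group is divisible by $p$. The first assertion now follows from Theorem~\ref{thmA}.

For $p\equiv2\pmod3$ the Fermat cubic is supersingular. This proves the second assertion when $K$ is algebraically closed. The general case follows, because the map to $\overline K[[x,y,z]]/(x^3+y^3+z^3)$ is faithfully flat.
\end{proof}

\begin{example}
Let $R=k[[x,y,z]]/(x^4+y^4-z^4)$, with $k$ algebraically closed and $p\equiv3\pmod4$. The Fermat quartic curve has genus three and $p$-rank zero. By the proof just given, every quotient $\ZZ/p$ of $\pi_1(U)$ would come from this curve, so $R$ is $F$-nilpotent by Lemma~\ref{lem:nilp}. By the theorem of Polstra and Quy, $\fq^*=\fq^F$ for every parameter ideal $\fq$. By Theorem~\ref{thmB}, some $\fm$-primary ideal nevertheless has $I^*\neq I^F$.
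\end{example}

\end{document}
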